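\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{Rank six aCM bundles from three concurrent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{{\mathbf P}}\def\CC{{\mathbf C}}
\def\cO{\mathcal{O}}\def\fm{\mathfrak{m}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\def\Id{\mathrm{Id}}\def\tr{\operatorname{tr}}\def\coker{\operatorname{coker}}
\def\qed{\Box}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Manivel's theorem that a general quartic fourfold carries an
unsplit aCM bundle of rank six. The bundle is the cokernel of an explicit matrix attached to
three lines through a point. We also show that it is indecomposable, and that it exists on
every smooth quartic fourfold.
\end{abstract}

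\section{Introduction}

A vector bundle $E$ on a smooth complex projective hypersurface $X$ is arithmetically
Cohen-Macaulay (aCM) if $H^i(X,E(k))=0$ for all $k$ and $0<i<\dim X$. It is unsplit if it is not
a direct sum of line bundles. Since the work of Buchweitz, Greuel and Schreyer \cite{BGS}, unsplit
aCM bundles of small rank have been expected to be scarce. On a general quartic fourfold, for
instance, there is none of rank two \cite{CM,MRR}.

Manivel proved that there is one of rank six \cite[Theorem 3.6]{manivel}. He builds an
equivariant sheaf on the $Spin_{12}$-invariant quartic in $\PP^{31}$, and restricts it to linear
sections. That these sections include the general quartic fourfold is a theorem of Abuaf
\cite[Theorem 2.2.1]{abuaf}, which rests on a Macaulay2 computation.

The proof given in this note needs neither representation theory nor a computer. By B\'ezout's
theorem, $X$ contains three concurrent lines that span a $\PP^3$. Its equation can therefore be written as
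$$f=\det A+ya+zb,$$
where $A$ is a $3\times 3$ matrix and $y,z$ are the equations of the $\PP^3$. A standard block matrix
identity turns this into a $12\times 12$ matrix of determinant $f^6$, whose cokernel is the
required bundle. This is done in sections 2 and 3. Section 4, on which that proof does not depend,
strengthens the statement: the bundle is indecomposable, and $X$ need only be smooth. Our bundles
are different from the spinor bundles of \cite{manivel}, whose indecomposability was left open there.

The tools are classical. Matrix factorizations are due to Eisenbud \cite{eisenbud}; see
\cite{beauville} for their relation to aCM sheaves. The block identity is Kn\"orrer's
\cite{knorrer}, and a graded version is written out in \cite{erman}. The closest earlier
construction is that of Lahoz, Lehn, Macr\`i and Stellari \cite{LLMS}, who obtain rank six aCM bundles
on {\it cubic} fourfolds from twisted cubics and the associated $3\times 3$ determinantal
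representations. Our three lines form a degenerate twisted cubic, and we carry their idea over to quartics.

\section{Arithmetically Cohen-Macaulay bundles}

\subsection{General construction}

Let $S$ be the homogeneous coordinate ring of $\PP^5$, and $\fm$ the ideal generated by the variables.

\medskip\noindent {\bf Ansatz}. A {\it factorization of size $n$} of a quartic form $f$ consists of
\begin{enumerate}
\item two graded free $S$-modules $F_0,F_1$ of rank $n$, with homogeneous bases,
\item two maps $\Phi:F_1\ra F_0$ and $\Psi:F_0(-4)\ra F_1$ of degree zero, whose matrices have all
their entries in $\fm$ and satisfy $\Phi\Psi=\Psi\Phi=f\,\Id_n$.
\end{enumerate}

The following lemma is well known.

\begin{lemma}\label{coker}
Let $(\Phi,\Psi)$ be a factorization of size $n$ of the equation $f$ of a smooth quartic
$X\subset\PP^5$, with $\det\Phi=f^r$. The sheaf $E$ associated to $M=\coker\Phi$ is an aCM
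vector bundle of rank $r$ on $X$, and $\bigoplus_kH^0(E(k))=M$. If $n>r$, then $E$ is unsplit.
\end{lemma}

\noindent {\it Proof}. The map $\Phi$ is injective and $f$ annihilates $M$. So $E$ is a sheaf on $X$,
with a resolution on $\PP^5$ by sums of line bundles:
$$0\lra \widetilde{F}_1\stackrel{\Phi}{\lra}\widetilde{F}_0\lra E\lra 0.$$
Taking cohomology gives $\bigoplus_kH^0(E(k))=M$, and $H^i(E(k))=0$ for $1\le i\le 3$. By the
Auslander-Buchsbaum formula, $E$ has depth four at each closed point of $X$. As $X$ is smooth,
$E$ is locally free. Its rank is its length at the generic point of $X$, that is, the order of
vanishing $r$ of $\det\Phi$ along $X$.

Since $\Phi$ has entries in $\fm$, the module $M$ needs $n$ generators. By the Lefschetz theorem,
every line bundle on $X$ is some $\cO_X(k)$, whose module of sections $(S/f)(k)$ is cyclic. So if
$E$ splits, then $n=r$. $\qed$

\subsection{Doubling}

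Let $(\Phi,\Psi)$ be a factorization of size $n$ of a quartic $g$. Let $t$ be a linear form and $c$ a
cubic form. The {\it double} of $(\Phi,\Psi)$ along $(t,c)$ is
$$\Phi^+=\begin{pmatrix}\Phi&t\\-c&\Psi\end{pmatrix},\qquad
\Psi^+=\begin{pmatrix}\Psi&-t\\c&\Phi\end{pmatrix},$$
where $t,c$ stand for $t\,\Id_n$, $c\,\Id_n$. Multiplying the blocks shows that this is a
factorization of size $2n$ of $g+tc$, on the modules $F_1^+=F_1\oplus F_0(-1)$ and
$F_0^+=F_0\oplus F_1(3)$. The two lower blocks of $\Phi^+$ commute, so
\begin{equation}\label{det}
\det\Phi^+=\det(\Phi\Psi+tc\,\Id_n)=(g+tc)^n.
\end{equation}

\section{Quartic fourfolds}

\subsection{Lines through a point}

\begin{lemma}\label{lines}
A general quartic $X\subset\PP^5$ contains three concurrent, non coplanar lines.
\end{lemma}

\noindent {\it Proof}. Using the action of $PGL_6$, it is enough to treat a general quartic through
$p=[1:0:\cdots:0]$. Its equation is
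$$f=x_0^3f_1+x_0^2f_2+x_0f_3+f_4,$$
where $f_i$ is a general form of degree $i$ in the other five variables. The lines of $X$ through
$p$ are parametrized by
$$Z_p=\{f_1=f_2=f_3=f_4=0\}\subset\PP^4.$$
By the theorems of Bertini and B\'ezout, $Z_p$ consists of $24$ distinct points. They are not all on
a line, since each $f_i$ would then vanish identically on that line. Three non collinear points of
$Z_p$ give the required lines. $\qed$

\subsection{The rank six bundle}\label{bundle}

Let $X=\{f=0\}$ be any smooth quartic fourfold containing three such lines. Choose coordinates
$x_0,x_1,x_2,x_3,y,z$ in which they span $\{y=z=0\}$, and are defined in this $\PP^3$ by
$x_2=x_3=0$, by $x_1=x_3=0$ and by $x_1=x_2=0$. A monomial of $f$ that involves neither $y$ nor $z$
must then involve at least two of $x_1,x_2,x_3$. Hence there are quadrics $q_1,q_2,q_3$ and cubics $a,b$
such that
$$f=q_1x_2x_3+q_2x_1x_3+q_3x_1x_2+ya+zb=\det A+ya+zb,$$
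where
$$A=\begin{pmatrix}x_1&0&-x_3\\0&x_2&-x_3\\q_1&q_2&q_3\end{pmatrix}:\;
S(-4)^3\lra S(-3)^2\oplus S(-2).$$
Let $B$ be the adjugate matrix of $A$, so that $(A,B)$ is a factorization of size three of $\det A$.
Doubling it along $(y,a)$, and then along $(z,b)$, we get a factorization of size twelve of $f$:
\begin{equation}\label{matrix}
\Phi=\begin{pmatrix}A&y&z&0\\-a&B&0&z\\-b&0&B&-y\\0&-b&a&A\end{pmatrix},\qquad
\Psi=\begin{pmatrix}B&-y&-z&0\\a&A&0&-z\\b&0&A&y\\0&b&-a&B\end{pmatrix}.
\end{equation}
By (\ref{det}), $\det\Phi=f^6$. Since $12>6$, Lemma \ref{coker} shows that the cokernel $E_X$ of
$\Phi$ is an unsplit aCM bundle of rank six on $X$. With Lemma \ref{lines}, this completes the proof of
Manivel's theorem:

\begin{theorem}\label{main}
On a general quartic fourfold there exists an unsplit aCM vector bundle of rank six.
\end{theorem}

\noindent {\it Remark}. Taken literally, the word unsplit allows line bundles as direct summands, and
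then a single line suffices. If $X$ contains $\{t_1=\cdots=t_4=0\}$, write
$f=t_1c_1+\cdots+t_4c_4$ and double the factorization $(t_1,c_1)$ three times. The result is a Koszul
factorization as in \cite[\S 2.1]{BGS}, of size eight and determinant $f^4$. Its cokernel is an unsplit aCM bundle
of rank four, to which one can add $\cO_X^{2}$. We now show that $E_X$ is not obtained by any such padding.

\section{Complements}

\subsection{Indecomposability}

Yoshino \cite{yoshino} studied the summands of tensor products of factorizations in disjoint sets of
variables, by setting some variables to zero. Here the variables are not disjoint, but they become so
modulo $\fm^2$, and this will be enough. Call {\it symmetry} of a factorization $(\Phi,\Psi)$ a pair
$(P,Q)$ of constant matrices such that
$$P\Phi\equiv\Phi Q,\qquad Q\Psi\equiv\Psi P\pmod{\fm^2}.$$

\begin{lemma}\label{sym}
Let $(\Phi^+,\Psi^+)$ be the double of $(\Phi,\Psi)$ along $(t,c)$, where $t$ is a variable that does
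not occur in the linear entries of $\Phi$ and $\Psi$. Every symmetry of $(\Phi^+,\Psi^+)$ has the form
$$P^+=\begin{pmatrix}P&*\\0&Q\end{pmatrix},\qquad Q^+=\begin{pmatrix}Q&*\\0&P\end{pmatrix},$$
where $(P,Q)$ is a symmetry of $(\Phi,\Psi)$.
\end{lemma}

\noindent {\it Proof}. Let $N=\left(\begin{smallmatrix}0&\Id\\0&0\end{smallmatrix}\right)$. The
coefficients of $t$ in the two congruences give $P^+N=NQ^+$ and $Q^+N=NP^+$, which force the
stated shape. Since $c\in\fm^2$, all the matrices in $P^+\Phi^+\equiv\Phi^+Q^+$ are then block
triangular modulo $\fm^2$. The diagonal blocks read $P\Phi\equiv\Phi Q$ and $Q\Psi\equiv\Psi P$. $\qed$

\begin{proposition}\label{indec}
The bundle $E_X$ of section \ref{bundle} is indecomposable.
\end{proposition}

\noindent {\it Proof}. Suppose that $E_X=E'\oplus E''$ with non zero summands. Its module of sections
splits accordingly, and so does the minimal free resolution $\Phi:F_1\ra F_0$ of this module, given by
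(\ref{matrix}). Write $F_i=F_i'\oplus F_i''$. The map $\Psi=f\Phi^{-1}$ also respects the splitting. So
$(\Phi,\Psi)$ restricts on $F_1',F_0'$ to a factorization $(\Phi',\Psi')$ of $f$, of some size $n'\ge 1$.

The projectors onto $F_0'$ and $F_1'$ intertwine $\Phi$ and $\Psi$, whose entries lie in $\fm$. Their
reductions modulo $\fm$ therefore form a symmetry of $(\Phi,\Psi)$, made of idempotents of trace $n'$.
Apply Lemma \ref{sym} with $t=z$, and then with $t=y$. We find that the first idempotent is block
triangular, with diagonal blocks $P,Q,Q,P$, where $(P,Q)$ is a symmetry of $(A,B)$. Thus $P$ and $Q$
are idempotent, and
$$n'=2(\tr P+\tr Q).$$

Let $e_1,e_2,e_3$ be the standard column vectors. Modulo $\fm^2$,
$$A\equiv\sum_{i=1}^3x_i\,v_ie_i^{T},\qquad\text{where}\quad v_1=e_1,\quad v_2=e_2,\quad v_3=-e_1-e_2.$$
So $PA\equiv AQ$ means that $(Pv_i)e_i^T=v_i(e_i^TQ)$ for each $i$. Hence $Pv_i=\lambda_iv_i$ and
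$e_i^TQ=\lambda_ie_i^T$ for some scalars $\lambda_i$. The relation $v_1+v_2+v_3=0$ forces the $\lambda_i$ to be
equal, so $Q$ is $0$ or $\Id$. Exchanging $E'$ and $E''$ if necessary, we may assume that $Q=0$.
Then $P$ kills $e_1$ and $e_2$, so that $\tr P\le 1$ and $n'\le 2$.

A diagonal entry of $\Phi'\Psi'=f\,\Id_{n'}$ now gives $f=u_1w_1+u_2w_2$, where the $u_i,w_i$ are
homogeneous elements of $\fm$, possibly zero. These four forms have a common zero in $\PP^5$. It is a
singular point of $X$, a contradiction. $\qed$

\subsection{Arbitrary smooth quartics}

Genericity was used only in Lemma \ref{lines}. It can be removed by the standard argument that lines
through a general point are free \cite[II.3]{kollar}.

\begin{lemma}\label{alllines}
Every smooth quartic $X\subset\PP^5$ contains three concurrent, non coplanar lines.
\end{lemma}

\noindent {\it Proof}. Partition the variety of lines of $X$ into finitely many smooth locally closed
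subvarieties. The universal line over each of them maps to $X$. By generic smoothness we can choose
$p\in X$ which is a critical value of none of these maps. For every line $\ell\subset X$ through $p$, the
normal bundle $N_{\ell/X}$ is then generated at $p$ by its global sections. It has degree zero by
adjunction, so it is trivial. Hence $H^0(N_{\ell/X}(-p))$, which is the tangent space at $\ell$ to the
scheme $Z_p$ of lines through $p$, vanishes. Thus $Z_p$ is finite and reduced. It is defined in $\PP^4$ by
equations of degrees $1,2,3,4$, so it has $24$ points, and we conclude as in Lemma \ref{lines}. $\qed$

\medskip Combining this lemma with section \ref{bundle} and Proposition \ref{indec}, we obtain:

\begin{theorem}
Every smooth complex quartic fourfold $X$ carries an indecomposable aCM vector bundle $E_X$ of rank six.
\end{theorem}

\noindent {\it Remark}. Following the twists through the two doublings gives the minimal resolution of
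$E_X$ on $\PP^5$:
\begin{multline*}
0\lra\cO(-2)^3\oplus\cO(-3)^2\oplus\cO(-4)^7\\
\lra\cO\oplus\cO(-1)^8\oplus\cO(-2)\oplus\cO(-3)^2\lra E_X\lra 0.
\end{multline*}
The spinor bundles of \cite{manivel} also have twelve generators, but they are presented by a matrix of
quadrics. They are therefore not twists of $E_X$, and Proposition \ref{indec} makes no claim about them.

\end{document}
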